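# Universal Safety for k-Clock Timed Petri Nets is (k−1)-EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla, Atig, Ciobanu, Mayr and Totzke proved that universal safety is PSPACE-complete for timed Petri nets with one clock per token and unary constants. We determine the complexity for every number of clocks. If tokens carry k clocks and transition variables range over clock vectors, the problem is (k−1)-EXPSPACE-complete for unary constants and k-EXPSPACE-complete for binary constants. It is TOWER-complete when k is part of the input. The upper bounds allow tokens to be created with nondeterministically chosen ages. If transitions can test individual clocks of different tokens for equality, the problem is undecidable with two clocks. Finally, the known EXPSPACE bound for timed networks without equality tests is optimal.

## 1. Model and results

### 1.1 The model

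A *k-clock net* 𝒩 has finite sets P of places and T of transitions. A transition θ consists of:

- finite multisets Pre(θ) and Post(θ) of *atoms* p(x₁,…,x_k), where p ∈ P and the x_i are variables;
- for each variable x, a nonempty interval G_θ(x) ⊆ [0,∞) with endpoints in ℕ∪{∞}.

A variable that occurs only in Post(θ) is *fresh*. In an output atom, each "0" denotes a new fresh variable with interval [0,0], that is, a reset.

A marking is a finite multiset of tokens (p,v) with ages v ∈ [0,∞)^k. To fire θ, choose a value in G_θ(x) for each variable x, remove the tokens given by Pre(θ), and add those given by Post(θ). A time step adds the same real d ≥ 0 to all ages.

The problem **∃COVER** has as input a net, a place p₀ and a transition θ\*. It asks whether, for some m, a marking enabling θ\* is reachable from m copies of (p₀,**0**). *Universal safety* is its complement.

The timed Petri nets of [1] are the 1-clock nets whose only fresh variables are resets. There, a variable may occur on several input arcs, which forces the tokens to have equal ages. Letting the variables of [1] range over clock vectors, and adding nondeterministic ages, gives the following class.

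**Definition.** A *vector net* is a net in which every transition satisfies two conditions.

- **(V1)** Each input atom has k distinct variables. Any two input atoms have the same tuple of variables or have no variable in common.
- **(V2)** Each output tuple is of one of two kinds. An *inherited* output arises from an input tuple by replacing some entries, possibly none, by distinct fresh variables with bounded intervals. A *new* output consists of k distinct fresh variables with arbitrary intervals.

Every 1-clock net is a vector net.

Put exp₀(x) = x and exp_{j+1}(x) = 2^{exp_j(x)}. The class j-EXPSPACE consists of the problems decidable in space exp_j(poly), so 0-EXPSPACE = PSPACE. The class TOWER consists of the problems decidable in time, or equivalently space, bounded by a tower of exponentials of elementary height [12]. Hardness for TOWER is under elementary reductions. Hardness for the other classes is under polynomial-time reductions.

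### 1.2 Previous results

Abdulla et al. [1] proved PSPACE-completeness for one clock, unary constants, and output ages that are inherited or zero. They asked what happens with several clocks per token. They also asked about nondeterministically chosen output ages, as in [5,6].

André, Jacobs, Karra and Sankur [2] proved an EXPSPACE upper bound for controller-less *timed networks* with several clocks, even with clock invariants. In these networks each participant of a synchronisation tests and resets its own clocks. This answers the first question for nets without equality tests between tokens. To our knowledge, no lower bound above PSPACE was known.

Aminof et al. [3] treat discrete time. With a controller, two clocks already give undecidability [4].

### 1.3 New results

**Theorem A.** For every fixed k ≥ 1, ∃COVER for k-clock vector nets is

1. (k−1)-EXPSPACE-complete if constants are written in unary;
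2. k-EXPSPACE-complete if constants are written in binary.

If k is part of the input, it is TOWER-complete. The lower bounds need no fresh variables other than resets.

The case k = 1 of part 1 contains the PSPACE-completeness theorem of [1] and answers its second question. Read arcs are covered, since a read arc is an input atom repeated in the output. By the space hierarchy theorem, the EXPSPACE bound of [2] cannot extend to nets with equality tests once k ≥ 3.

Neither condition in the definition of vector nets can be dropped.

**Theorem B.** ∃COVER is undecidable, even with only the constants 0 and 1, for

1. 2-clock nets that satisfy (V2) and whose only fresh variables are resets;
2. 3-clock nets that satisfy (V1) and violate (V2) only by using the interval [0,∞) in inherited outputs.

The last result shows that the bound of [2] is optimal for timed networks.

**Theorem C.** Location reachability in controller-less timed networks with pairwise synchronisation, no invariants and no equality tests is EXPSPACE-hard. This holds with one clock and binary constants. It also holds with constants 0 and 1 when the number of clocks is part of the input.

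**Borrowed ideas.** Superposing runs is standard [7,1]. We use regions [8], viewed as orbits of time automorphisms as in [9], and the time slots of [2]. The lower bounds use nested counters in the spirit of Stockmeyer [10], and lay out a computation along the time axis as is usual for metric temporal logic [11]. The proofs do not rely on the results of [1] or [2].

## 2. From markings to facts

A token with ages v at global time t has the *stamp vector* b = (t−v₁,…,t−v_k). Stamps do not change as time passes. Fresh variables can produce negative stamps.

A *fact* is a triple (p,b,t) with t ≥ 0 and b ∈ (−∞,t]^k. An *instance* of θ at time t assigns to each variable x a stamp π(x) with t−π(x) ∈ G_θ(x). It turns each atom of θ into a fact at time t. There are two derivation rules.

- **Wait.** From (p,b,t) derive (p,b,t′) for any t′ ≥ t.
- **Fire.** From all input facts of an instance derive any of its output facts.

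Let D be the set of facts derivable from (p₀,**0**,0).

**Lemma 1.** For any net, the answer to ∃COVER is yes if and only if some instance of θ\* has all its inputs in D.

*Proof.* By induction along a run, every token present at time t gives a fact in D. This proves one direction.

For the converse, take two runs of equal duration, starting from m and m′ initial tokens. Split their time steps and interleave their firings in order of time. This gives a run from m+m′ tokens that ends in the sum of the two final markings.

By induction on derivations, every (p,b,t) ∈ D occurs at the end of a run of duration t. For Wait, append a time step. For Fire, superpose one run for each occurrence of an input atom, and fire. The same superposition enables θ\*. ∎

## 3. The upper bound

Fix a vector net, and let K be the maximum of 1 and its finite interval endpoints.

A stamp of age greater than K matters only through equality tests. We show that boundedly many tuples of such stamps, up to symmetry, suffice to continue the computation of D.

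### 3.1 Blocks, symmetry and stages

A *block* B of a transition is one of its input tuples. It comes with the set U_B of places whose input atoms carry this tuple, and the product G_B of the intervals of its variables. Let h be the total number of blocks in the net.

Given a set Y of facts, a vector b *satisfies B at time t in Y* if (t−b_i)_i ∈ G_B and (p,b,t) ∈ Y for all p ∈ U_B. A transition is *enabled at t in Y* if each of its blocks is satisfied there by some vector.

By (V1) and (V2), Fire derives exactly the following facts from a transition enabled at t.

- A new output with place q and intervals H_i gives every (q,b′,t) with t−b′_i ∈ H_i for all i.
- Consider an inherited output with place q, block B, set R of replaced coordinates, and intervals H_i ⊆ [0,K] for i ∈ R. For each b satisfying B, it gives every (q,b′,t) with b′_i = b_i for i ∉ R and t−b′_i ∈ H_i for i ∈ R.

**Symmetry.** Let Γ be the group of increasing bijections φ: ℝ → ℝ with φ(0) = 0 and φ(x+1) = φ(x)+1. It acts on facts through their stamps and times. It fixes the integers and preserves every condition x−y ∈ I, where I has integer or infinite endpoints. Hence D is Γ-invariant.

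The *shape* of a tuple of reals records the rank of each entry's fractional part in the set consisting of 0 and all these fractional parts. There are at most (m+1)^m shapes of m-tuples. By piecewise linear interpolation, two tuples lie in the same Γ-orbit exactly when they have the same integer parts and the same shape.

**Stages.** The *slots* are σ_{2n} = {n} and σ_{2n+1} = (n,n+1), for n ∈ ℕ. Define sets D_s^r of facts with times in σ_s as follows.

- D₀⁰ = {(p₀,**0**,0)}.
- For s > 0, D_s⁰ consists of the facts obtained by waiting from facts of D in earlier slots.
- D_s^{r+1} extends D_s^r by everything obtained from it by one firing at a time in σ_s, followed by waiting within σ_s.

Then ⋃_r D_s^r is the part of D in slot s. We order the *stages* (s,r) lexicographically, which is a well-order.

Each D_s^r is Γ-invariant, and Γ is transitive on each slot. Therefore the set E_s^r of transitions enabled at t in D_s^r is the same for all t ∈ σ_s.

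### 3.2 Old stamps and their futures

Fix n ∈ ℕ. A stamp is *n-old* if it is less than n−K. An *n-node* is a partial map α from {1,…,k} to the n-old stamps. We write β ⊋ α if β properly extends α. The *fraction vector* frac(α) is the partial map of the fractional parts of α.

Let old_n(b) be the restriction of a vector, or partial vector, b to its n-old entries. Every vector b is uniquely α∪w, where α = old_n(b) and w assigns values ≥ n−K to the remaining coordinates. Below, w always denotes such a *completion*.

Two observations hold at all times t ≥ n.

- **(O1)** Every n-old stamp has age greater than K. So each interval of the net contains the ages of all n-old stamps or of none.
- **(O2)** Inherited outputs write only stamps ≥ n−K. So if such an output turns b into b′, then old_n(b′) is old_n(b) with the coordinates in R deleted.

For an n-node α and a block B, define

Fut_n(α) = {(s,r,p,w,t) : s ≥ 2n and (p,α∪w,t) ∈ D_s^r},

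Sat_n(α,B) = {(s,r,w,t) : s ≥ 2n and α∪w satisfies B at t in D_s^r}.

We call Fut_n(α) the *future* of α. By (O1), the domain and future of α determine Sat_n(α,B).

**Lemma 2.** The total n-nodes have at most 2^{|P|} different futures. For each block B, their sets Sat_n(β,B) form a chain under inclusion with at most 2^{|P|} members.

*Proof.* Let β be total. By (O2), at times ≥ n a fact with stamp vector β can arise only by waiting, from a new output, or from an inherited output with R = ∅ applied to β itself.

By (O1), whether these outputs apply at stage (s,r) depends only on E_s^r and on

S_s^r = {p : (p,β,t) ∈ D_s^r}.

Induction on the stages from (2n,0) shows that S_s^r is independent of t ∈ σ_s and is determined by S_{2n}⁰ ⊆ P. This gives the two cardinality bounds.

Moreover, S_s^r is nondecreasing in (s,r). So the stages at which β satisfies B form a final segment of a linear order, and final segments are nested. ∎

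Let N_j be the supremum, over all n and all fraction vectors f with j entries, of the number of different futures of n-nodes with fraction vector f. Put

c = (k+2)^k and ℓ = |P|·(K+1)^k·c.

**Lemma 3.** We have N_k ≤ 2^{|P|} and N_{k−1} ≤ 2^{ℓ+h|P|}. For every j < k,

N_j ≤ 2^{ℓ + c·max_{i>j} N_i}.

*Proof.* The first bound is Lemma 2. For the others, fix n and f, and let α range over the n-nodes with frac(α) = f. Let Γ_f be the subgroup of Γ fixing the entries of f. It fixes every such α. Define two sets.

- Start(α) is the set of (p,w) with (p,α∪w,n) ∈ D_{2n}⁰.
- In(α) is the set of (s,r,q,w,t), with s ≥ 2n, for which an inherited output of a transition in E_s^r produces (q,α∪w,t) from some vector b. Here b must satisfy the output's block at t in D_s^r and have old_n(b) ⊋ α.

*These two sets determine Fut_n(α).* At stage (2n,0), the facts with old part α are given by Start(α). By (O2), each later such fact arises in one of four ways:

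1. by waiting;
2. from a new output;
3. from an inherited output applied to a vector with old part α;
4. as recorded in In(α).

By (O1), the first three depend only on dom α, on earlier stages of Fut_n(α), and on the sets E_s^r, which do not depend on α. The claim follows by induction on stages.

*Counting start sets.* Start(α) is Γ_f-invariant, and its completions have entries in [n−K,n]. The Γ_f-orbit of such a completion w is determined by its integer parts and the shape of (f,w). So there are at most (K+1)^k·c orbits, and at most 2^ℓ start sets.

*Counting the sets In(α).* An output recorded in In(α) overwrites every old coordinate outside dom α. Hence In(α) is determined by

Z(α) = {(frac(β), Fut_n(β)) : β is an n-node and β ⊋ α}.

This set is Γ_f-invariant. The fraction vectors properly extending f fall into at most c orbits under Γ_f, because each coordinate is undefined or has a rank in {0,…,k}.

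Fix one representative g of each orbit. Then Z(α) is determined by the sets of futures it pairs with these representatives. Each is a subset of a fixed set of size at most max_{i>j} N_i. This proves the general bound.

*The case j = k−1.* Every β ⊋ α is now total, and In(α) is determined by the h unions ⋃_{β⊋α} Sat_n(β,B). By Lemma 2, each union is a member of a fixed chain of size at most 2^{|P|}. So there are at most 2^{h|P|} possibilities for In(α). ∎

### 3.3 Sufficient sets of nodes

For n-nodes, write β ≼_B β′ if they have the same domain and Sat_n(β,B) ⊆ Sat_n(β′,B). This is a Γ-invariant preorder.

A set W of n-nodes is *n-sufficient* if it is Γ-invariant, contains the empty node, and has the following property:

> (∗) For every α ∈ W, every n-node β ⊋ α and every block B, there is β′ ∈ W with β′ ⊋ α and β ≼_B β′.

The set of all n-nodes is n-sufficient.

A fact (p,b,t) is *over W* if old_n(b) ∈ W. For a set X of facts over W at time n, let Cl_n(W,X) be its closure under Wait and Fire, keeping only facts over W with times in [n,n+1].

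**Lemma 4.** Let W be n-sufficient, and let X contain all facts of D_{2n}⁰ over W. Put Y = Cl_n(W,X). For s ∈ {2n,2n+1} and all r:

1. Y contains all facts of D_s^r over W;
2. every transition in E_s^r is enabled in Y at every t ∈ σ_s.

Also, Y contains all facts of D_{2n+2}⁰ over W.

*Proof.* First, statement 1 at a stage implies statement 2 at that stage. Suppose β∪w satisfies a block B at t in D_s^r. If β is empty, the facts involved are over W. Otherwise, (∗) with α empty gives β′ ∈ W such that β′∪w satisfies B at the same time and stage.

We prove statement 1 by induction on stages. Stage (2n,0) holds by assumption. Waiting preserves stamps, which handles stage (2n+1,0), waiting within a slot, and the final assertion.

It remains to consider a fact (q,b′,t), with α = old_n(b′) ∈ W, produced by a firing from D_s^r. By statement 2, its transition is enabled at t in Y. This settles new outputs.

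Suppose the fact is an inherited output, produced from β∪w satisfying B. By (O2), β ⊇ α. If β = α, the facts witnessing B are in Y by induction.

Otherwise, take β′ from (∗). Then β′∪w satisfies B at the same time and stage, and its witnessing facts are in Y by induction. It differs from β∪w only on dom β ∖ dom α. The output overwrites these coordinates, so it also produces (q,b′,t) from β′∪w. ∎

**Lemma 5.** If W is n-sufficient, then

W⁺ = {γ : γ is an (n+1)-node and old_n(γ) ∈ W}

is (n+1)-sufficient.

*Proof.* W⁺ is Γ-invariant and contains the empty node. Let γ ∈ W⁺, let δ ⊋ γ be an (n+1)-node, and let B be a block. Put α = old_n(γ) and β = old_n(δ). Write γ = α∪u₀ and δ = β∪u, as unions with disjoint domains. Then α ⊆ β and u₀ ⊆ u.

If β = α, then δ ∈ W⁺ and we take δ itself. Otherwise, take β′ from (∗) and put δ′ = β′∪u. Then δ′ ∈ W⁺, δ′ ⊋ γ, and dom δ′ = dom δ.

If δ∪w satisfies B at some time and stage with s ≥ 2n+2, then so does δ′∪w: apply β ≼_B β′ to the completion u∪w. Hence δ ≼_B δ′. ∎

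Put

N = max(1,N₁,…,N_{k−1}) and M = (1+hcN)^k.

For k = 1 this means N = 1.

**Lemma 6.** Every n-sufficient set W′ contains an n-sufficient set W with at most M orbits.

*Proof.* We select nodes of W′ recursively, starting with the empty node.

Let α be selected and put f = frac(α). Fix representatives g of the at most c orbits, under Γ_f, of fraction vectors properly extending f. For each g and each block B, consider the *candidates* β ∈ W′ with β ⊋ α and frac(β) = g. If there are any, select as follows.

- If g is not total, select one candidate for each future that occurs.
- If g is total, select one candidate with the largest set Sat_n(β,B). It exists by Lemma 2.

In both cases we select at most N candidates, and every candidate is ≼_B a selected one. Domains grow strictly along the recursion, so at most M nodes are selected altogether. Let W be the union of their orbits.

By invariance, it suffices to check (∗) at a selected node α. Given β ⊋ α and B, choose β′ ∈ W′ with β′ ⊋ α and β ≼_B β′. Choose φ ∈ Γ_f taking frac(β′) to its representative. Then φβ′ is a candidate, so φβ′ ≼_B β″ for a selected β″ ⊋ α. The node φ⁻¹β″ lies in W, properly extends α, and satisfies β ≼_B φ⁻¹β″. ∎

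### 3.4 The algorithm

Guess a Γ-invariant set W of 0-nodes that contains the empty node and has at most M orbits. Set X = {(p₀,**0**,0)}. Then repeat the following for n = 0,1,2,…

1. Compute Y = Cl_n(W,X).
2. Accept if θ\* is enabled in Y at some time in [n,n+1].
3. Guess a Γ-invariant subset of W⁺ with at most M orbits, and make it the new W.
4. Let X be the set of facts of Y at time n+1 that are over the new W.

**Correctness.** Every computed fact belongs to D, so acceptance is sound by Lemma 1.

Conversely, Lemmas 5 and 6 allow the guesses to be made so that W is n-sufficient in every round n. A fact over a subset of W⁺ is also over W, because old_n(old_{n+1}(b)) = old_n(b). By Lemma 4 and induction, X therefore always contains the facts of D_{2n}⁰ over W. On a positive instance, θ\* belongs to some E_s^r. By Lemma 4, the algorithm accepts by round ⌊s/2⌋.

**Finite representation.** At most kM integers occur as integer parts in W. Store them as distinct names. Every assignment of names in the initial guess is realised by distinct integers below −K.

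All other integer parts needed in round n lie in {n−K,…,n+1}. Store them relative to n. When passing to round n+1, give n−K a name, discard unused names, and shift the relative values. The number n is never stored.

An orbit is stored as a list of names and relative integers, together with a shape. Each elementary operation concerns at most 2k+1 reals:

- waiting concerns (b,t,t′);
- satisfying a block concerns (b,t);
- producing an output concerns (b,b′,t).

The stored description of such a tuple determines the equalities between its stamps, the order of its times, and whether its facts are over W. By (O1), it also determines all interval conditions. Enabledness depends only on the slot and is checked block by block.

Thus Y can be computed by saturation on orbits. The number of tuple descriptions of each length up to 2k+1 is at most ((kM+K+2)(2k+2))^{2k+1}. The algorithm uses space (|𝒩|·k·(M+K))^{O(k)}.

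**Complexity.** Fix k and put μ = |𝒩|+K. Then ℓ and h are polynomial in μ. Lemma 3 gives N_j ≤ exp_{k−j}(poly(μ)) for 1 ≤ j ≤ k−1. Hence

M ≤ exp_{k−1}(poly(μ)).

This also holds for k = 1, where M = 1+3h.

The number μ is polynomial in the input size for unary constants, and at most exponential for binary constants. Savitch's theorem gives the upper bounds in parts 1 and 2 of Theorem A. If k is part of the input, the same estimates give a tower of height k+O(1) over the input size, so the problem is in TOWER. ∎

## 4. The lower bounds

We build nets that delay an arbitrary stream of signals by L time units. Each additional clock makes L exponentially larger.

### 4.1 Delays and circuits

A net is *simple* if each transition has one or two input atoms, all with the same tuple of distinct variables, and one output atom obtained from that tuple by resets. Simple nets are vector nets. Unmentioned intervals are [0,∞).

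A place p *carries* A ⊆ ℕ if its facts are exactly (p,(a,…,a),t) for a ∈ A and t ≥ a. Write ⟨L⟩ = {0,…,L−1}. Sums of sets are taken elementwise.

A *(j,L)-delay* is a simple j-clock net with places *in*, *out* and *win*, where no transition outputs to *in*, that has the following property for every A ⊆ ℕ. If initially *in* carries A and no other facts are given, then after closure under Wait and Fire,

*out* carries A+L, and *win* carries A+⟨L⟩.

An *L-circuit* is a finite system of equations, possibly recursive, defining subsets of ℕ from an input set S. The allowed operations are

X∪Y, X∩Y, X+1, X+L and X+⟨L⟩.

Its value is its least solution.

Given a (j,L)-delay, compile an L-circuit into a simple j-clock net with one place for each subexpression.

- Equations and unions use transitions that copy a token unchanged.
- An intersection uses a two-input transition requiring all j clocks to be 0.
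- X+1 uses a transition requiring the first clock to be 1 and resetting all clocks.
- X+L and X+⟨L⟩ each use a private copy of the delay, connected by copying transitions.

If the input place carries S, then every subexpression's place carries its value in the least solution. Indeed, each component computes its operation on carried sets. So every finite iterate of the equations is derivable. Conversely, the facts of the least solution, together with the internal facts they generate in the delays, are closed under Wait and Fire.

**Lemma 7.** For every K ≥ 1 there is a (1,K)-delay with five transitions and constants at most K.

*Proof.* Use the following transitions.

| Input | Guard | Output |
|---|---|---|
| in(x) | x = K | out(0) |
| in(x) | none | u(x) |
| u(x) | x = 1 | u(0) |
| in(x) | x ≤ K−1 | w(0) |
| u(x), w(x) | x = 0 | win(x) |

The place *out* carries A+K, and u carries A+ℕ. The stamps on w are the reals in A+[0,K−1]. The stamps common to u and w are exactly A+⟨K⟩. ∎

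**Lemma 8.** From a (j,L)-delay one can construct a (j+1, L·2^L)-delay. The size grows by at most a constant factor, and no constants other than 0 and 1 are added.

*Proof.* Put L′ = L·2^L. We first handle a single start signal, using a serial binary counter. Consider this L-circuit, where d,e ∈ {0,1}:

- First = S ∪ (First+L)
- Rest = ((S+⟨L⟩) ∩ (S+⟨L⟩+1)) ∪ (Rest+L)
- H_{de} = Bit_d ∩ Carry_e
- Next₁ = H₁₁+1
- Next₀ = (H₀₀ ∪ H₀₁ ∪ H₁₀)+1
- Bit₀ = (S+⟨L⟩) ∪ ((H₀₀ ∪ H₁₁)+L)
- Bit₁ = (H₀₁ ∪ H₁₀)+L
- Carry₀ = Next₀ ∩ Rest
- Carry₁ = S ∪ (Next₁ ∩ Rest) ∪ (Next₀ ∩ First)
- Out = Next₁ ∩ First
- Win = Carry₀ ∪ Carry₁

We claim that S = {a} gives Out = {a+L′} and Win = a+⟨L′⟩. By translation, assume a = 0. Then First is the set of multiples of L, and Rest is its complement.

Write t = mL+i with 0 ≤ i < L, and number bits from the least significant. For t < L′ we show by induction that:

- t lies in exactly one Bit_d, where d is bit i of m;
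- t lies in exactly one Carry_e, where e = 1 if and only if all bits of m below position i are 1.

For m = 0 the bits are supplied by S+⟨L⟩. For m > 0 the equations take the exclusive-or of the bit and the carry at t−L. This is bit i of (m−1)+1.

The carry at t = 0 is supplied by S. For i > 0, it is the conjunction of the bit and the carry at t−1. For i = 0 and 0 < m < 2^L, the L bits of m−1 are not all 1. Hence t ∈ Next₀∖Next₁, so the carry is 1 and t ∉ Out. This completes the induction.

At t = L′ we have t ∈ Next₁∖Next₀ and t ∈ First. So t belongs to Out and to neither carry set. By induction, no later time belongs to a Next set or a carry set. The claim follows.

Now compile the circuit using the given delay, and call its input place *in*. Add a clock j+1 to every atom, using the same unconstrained variable throughout each transition. Each transition then requires its inputs to agree on the new clock, and preserves that clock.

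Suppose *in* carries A. Facts with different last stamps never interact. For each a ∈ A, the facts with last stamp a are exactly those of the j-clock net on input {a}, extended by that stamp. There are no other facts.

Finally, add transitions from Out to a new place *out* and from Win to a new place *win*. Each requires the first clock to be 0 and resets all j+1 clocks. Then *out* carries A+L′ and *win* carries A+⟨L′⟩. The construction uses a constant number of copies of the given delay. ∎

Lemmas 7 and 8 give a (k,L)-delay with

**L ≥ exp_{k−1}(K),**

with 2^{O(k)} transitions and constants at most K.

### 4.2 Simulating a Turing machine

Take a deterministic one-tape machine whose halting configurations repeat forever. Describe each cell by its tape symbol, together with the state if the head is there. Let Δ be this finite alphabet and □ the blank. A local rule λ: Δ³ → Δ gives the next content of a cell from the contents of its left neighbour, itself and its right neighbour.

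Suppose the input occupies cells 1,…,n, where 1 ≤ n < L. Suppose also that the head starts in cell 1 and stays within cells 1,…,L−1. Concatenate cells 0,…,L of the successive configurations into a word κ₀κ₁⋯. Since cells 0 and L are always blank,

κ_t = λ(κ_{t−L−2}, κ_{t−L−1}, κ_{t−L}) for all t ≥ L+2.

Let S = {0} and I_γ = {t ≤ L+1 : κ_t = γ}. These sets have L-circuits of size polynomial in n. For γ ≠ □, the set I_γ is a possibly empty union of sets S+i with 1 ≤ i ≤ n. For the blank,

I_□ = S ∪ ((S+⟨L⟩+(n+1)) ∩ (S+⟨L⟩+2)).

For each γ ∈ Δ, add the equation

X_γ = I_γ ∪ ⋃_{λ(γ₁,γ₂,γ₃)=γ} ( ((X_{γ₁}+2) ∩ (X_{γ₂}+1) ∩ X_{γ₃}) + L ).

By induction on t, we have t ∈ X_γ if and only if κ_t = γ.

Compile this circuit with p₀ as its input place; in D, this place carries {0}. Let θ\* consume a token from the union of the X_γ whose symbol contains an accepting state. By Lemma 1, the resulting instance of ∃COVER is positive exactly when the machine accepts.

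**Proof of the lower bounds in Theorem A.** Fix k. For a language in (k−1)-EXPSPACE, take K to be a sufficiently large polynomial in n, written in unary. For a language in k-EXPSPACE, take K = 2^{poly(n)}, written in binary. In both cases the (k,L)-delay is long enough, and the reduction takes polynomial time.

For a language in TOWER, take K = 1 and let k be a sufficiently large elementary function of n. The reduction then takes elementary time. This completes the proof of Theorem A. ∎

### 4.3 Proof of Theorem C

Consider a simple net in which every two-input transition requires all clocks to be 0. Its equality tests are redundant. Such a transition can be read as a handshake: both processes check that their own clocks are 0, one moves to the output place, and the other moves to a sink. One-input transitions are local moves. So the net is a timed network.

The compilation in Section 4.1 preserves this property. By Section 4.2, it therefore suffices to give delays of exponential length and polynomial size that have it. For one clock and binary constants, Lemma 7 does so.

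For constants 0 and 1, use clocks z and x_i^d, for 1 ≤ i ≤ m and d ∈ {0,1}. Besides *in*, *out* and *win*, use places (i,e) for 1 ≤ i ≤ m+1 and e ∈ {0,1}.

| From | Guard | Reset | To |
|---|---|---|---|
| *in* | z = 1 | z and all x_i⁰ | (1,1) |
| (i,e), i ≤ m | z = 1, x_i^d = 1 | x_i^{d⊕e} | (i+1, d∧e) |
| (m+1,0) | z = 1 | z | (1,1) |
| (m+1,1) | z = 1 | all | *out* |
| *in* or (1,1) | z = 0 | all | *win* |

A token entering at time a initialises an m-bit counter to zero at time a+1. It can then perform one increment at each of the times a+2, a+3, and so on. At the start of each increment, x_i^d = 1 if bit i equals d, and x_i^d ≥ 2 otherwise. The second row of the table preserves this invariant, with e as the carry.

Overflow occurs exactly at time a+2^m+1. The token can enter *win* exactly at the times a, a+1, …, a+2^m. This is a (2m+1, 2^m+1)-delay of polynomial size with only one-input transitions. ∎

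## 5. Undecidability: proof of Theorem B

Take a deterministic Turing machine started on a blank tape. Assume that its head starts in cell 0, stays there in the first step, and never moves left of cell 0. Whether such a machine reaches an accepting state is undecidable.

Let λ be its local rule, and let κ(a,t) be the content of cell a after t steps. For all t ≥ 0,

κ(−1,t) = κ(t+1,t) = κ(t+1,t+1) = □.

In both constructions, the stamp a names cell a. Symbols γ, γ₁, γ₂, γ₃ range over Δ.

### 5.1 Two clocks with equality tests on individual clocks

| | Input | Guard | Output |
|---|---|---|---|
| 1 | p₀(x,y) | y = 0 | Diag(x,y), C_{κ(0,0)}(x,y) |
| 2 | Diag(x,y) | y = 1 | Succ(x,0), Diag(0,0), C_□(0,0) |
| 3 | C_γ(x′,z), Succ(x′,y), Diag(x,y) | z = 0 | Left_γ(x,0) |
| 4 | C_γ(x′,z), Diag(x′,y), Succ(x,y) | z = 0 | Right_γ(x,0) |
| 5 | p₀(x,y), Diag(x′,z) | z = 0 | Left_□(x,0), Right_□(x′,0) |
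| 6 | Left_{γ₁}(x,y), C_{γ₂}(x,y), Right_{γ₃}(x,y) | y = 1 | C_{λ(γ₁,γ₂,γ₃)}(x,0) |

Every output tuple arises from an input tuple by resets, so (V2) holds.

We claim that, apart from p₀(0,0), the derivable stamp vectors are exactly the following, for integers 0 ≤ a ≤ t:

- Diag(t,t) and Succ(t,t+1);
- C_{κ(a,t)}(a,t);
- Left_{κ(a−1,t)}(a,t) and Right_{κ(a+1,t)}(a,t).

Each is available from the time given by its second stamp.

For Diag and Succ this follows from rules 1 and 2. Rule 1 also gives the C-facts for t = 0. Every guard fixes the age of a second stamp to 0 or 1, so by induction all firings occur at integer times.

Suppose the C-facts with second stamp t are as claimed. At time t, rule 3 produces exactly the stated Left-facts with 1 ≤ a ≤ t. Rule 4 produces exactly the stated Right-facts with 0 ≤ a < t. Rule 5 supplies the two blank boundary values. At time t+1, rule 6 produces the correct content of each cell a ≤ t, and rule 2 supplies the blank cell t+1. No other rule produces facts on these places. This proves the claim.

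Copy the places C_γ with accepting γ to a common place, and let θ\* consume a token from it. By Lemma 1, θ\* can be enabled exactly when the machine accepts. This proves part 1.

### 5.2 Three clocks with unbounded updates

Every input atom now has the tuple (x,y,z), which we omit from the input column. Thus (V1) holds. Each ∗ is a fresh variable with interval [0,∞).

| | Input | Guard | Output |
|---|---|---|---|
| 1 | p₀ | z = 0 | Diag(x,y,z), C_{κ(0,0)}(x,∗,z), Zero(x,∗,z) |
| 2 | Diag | x = 1, z = 1 | Succ(x,0,0), Diag(0,0,0), C_□(0,∗,0) |
| 3 | Q, for Q ∈ {Diag, Succ} | z = 1 | Q(x,y,0) |
| 4 | Zero | z = 1 | Zero(x,∗,0) |
| 5 | C_γ, Succ | z = 0 | Left′_γ(∗,y,z) |
| 6 | Left′_γ, Diag | z = 0 | Left_γ(x,∗,z) |
| 7 | C_γ, Diag | z = 0 | Right′_γ(∗,y,z) |
| 8 | Right′_γ, Succ | z = 0 | Right_γ(x,∗,z) |
| 9 | Zero | z = 0 | Left_□(x,y,z) |
| 10 | Diag | x = 0, z = 0 | Right_□(x,∗,z) |
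| 11 | Left_{γ₁}, C_{γ₂}, Right_{γ₃} | z = 1 | C_{λ(γ₁,γ₂,γ₃)}(x,∗,0) |

Again all firings occur at integer times. We claim that, apart from p₀(0,0,0), the stamp vectors with third stamp t are exactly the following, each available from time t. Here a ranges over the integers 0,…,t, and u ranges over all reals ≤ t.

- Diag(a,a,t) and Zero(0,u,t);
- Succ(a,a+1,t) and Left′_{κ(a,t)}(u,a+1,t), for a < t;
- C_{κ(a,t)}(a,u,t) and Right′_{κ(a,t)}(u,a,t);
- Left_{κ(a−1,t)}(a,u,t) and Right_{κ(a+1,t)}(a,u,t).

Rules 1–4 give exactly the listed facts on Diag, Succ and Zero. Rule 1 gives the C-facts for t = 0.

Suppose the C-facts for t are as claimed. Rules 5 and 7 give exactly the listed primed facts. Rules 6 and 8 turn them into the Left-facts with a ≥ 1 and the Right-facts with a < t. Rules 9 and 10 supply the boundary values. Rules 11 and 2 then give exactly the C-facts for t+1. This proves the claim.

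With θ\* defined as before, Lemma 1 proves part 2. ∎
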